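# Nearly optimal approximation measures for critical zeta values

Claude

*Autonomous unpublished manuscript*

This note deals with the quantitative arithmetic of the bilateral sums

$$
Z(k,x):=\sum_{\nu\in\mathbb Z}\frac1{(\nu+x)^k}=\zeta(k,x)+(-1)^k\zeta(k,1-x)\quad(k\ge2),\qquad Z(1,x):=\pi\cot\pi x,
$$

at rational points $x\in(0,1)$. For integers $q\ge3$ and $s\ge1$ we consider the $N:=s\varphi(q)/2$ numbers

$$
Z(k,a/q),\qquad 1\le k\le s,\quad 1\le a<q/2,\quad (a,q)=1. \tag{1}
$$

They are the level $q$ analogues of the even zeta values. Indeed, for a Dirichlet character $\chi$ modulo $q$ with $\chi(-1)=(-1)^k$, the critical value $L(k,\chi)$ equals $q^{-k}\sum_a\chi(a)Z(k,a/q)$. By partial fractions, the numbers (1) span the same $\mathbb Q$-space as the very-well-poised series

$$
F_{2k+1}\bigl(1;\tfrac12,x,1-x,\dots,x,1-x\bigr)=\sum_{\nu\in\mathbb Z}\frac1{(\nu+x)^k(\nu+1-x)^k},\qquad x=\frac aq,
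$$

in the notation of W. Zudilin [Zu], with $k$ and $a$ as in (1).

**Theorem.** *There is an effectively computable absolute constant $C>0$ such that the following holds for all $q\ge3$ and $s\ge1$, with*

$$
\kappa:=C\,\frac{\varphi(q)}q\,\log(sq).
$$

(a) *If $b_0$ and $b_{k,a}$ are integers, not all zero, of absolute value at most $H$, then*

$$
\Bigl|b_0+\sum_{k,a}b_{k,a}Z(k,a/q)\Bigr|\ge\bigl((sq)^sH\bigr)^{-\kappa N}. \tag{2}
$$

(b) *For every integer $b$ larger than an effectively computable function of $s$ and $q$,*

$$
\max_{k,a}\ \operatorname{dist}\bigl(b\,Z(k,a/q),\mathbb Z\bigr)>b^{-\kappa/N}. \tag{3}
$$

*Remark.* By Dirichlet's theorem, the exponents in (2) and (3) cannot be made smaller than $N$ and $1/N$ respectively. Both estimates are therefore optimal up to the factor $\kappa=O(\log 2N)$, uniformly in the weight and the level. Part (b) does not follow from part (a) by Khintchine's transference principle, which would only give an exponent of order $\kappa$.

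The linear independence of $1$ and the numbers (1) follows from Lindemann's theorem and a theorem of T. Okada [O]. Measures for it come from the approximation of $\pi$ by algebraic numbers. There the classical estimate of N. I. Feldman [F], made explicit in [NW], reads

$$
-\log|\pi-\alpha|\ll D^2\,\bigl(h(\alpha)+\log2D\bigr)\log 2D \tag{4}
$$

for $\alpha$ of degree $D$ and absolute logarithmic Weil height $h(\alpha)$. As far as we know, its order in $D$ has not been improved. Estimate (4) gives (2) with an exponent of order $s\varphi(q)^2\log(sq)$, which is larger than ours by a factor of $q$. For fixed $s$, Theorem thus replaces a quadratic dependence on $N$ by an almost linear one.

The gain comes from the following refinement of (4): the factor $D^2$ may be divided by the number of roots of unity in the field. Throughout we put $\varpi:=2\pi i$ and $\xi:=e^{\varpi/q}$, and $c_1,c_2,\dots$ denote effectively computable positive absolute constants.

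**Proposition.** *Let $q\ge1$, let $\alpha\in\mathbb C$ be algebraic, and put $D:=[\mathbb Q(\alpha,\xi):\mathbb Q]$ and $\ell:=\log(3Dq)$. Then*

$$
\log|\varpi-\alpha|\ge-c_1\,\frac{D^2}q\,\ell\,\bigl(h(\alpha)+\ell\bigr). \tag{5}
$$

For instance, Lemma 2 below shows that every $\alpha$ in $K=\mathbb Q(\xi)$, $q\ge3$, satisfies

$$
|\zeta(2k)-\alpha|\gg_{k,q}H_K(\alpha)^{-ck\log(kq)},\qquad H_K(\alpha):=e^{[K:\mathbb Q]h(\alpha)},
$$

with $c$ absolute. The exponent now depends on the degree of $K$ only through a logarithm.

Exact exponents have recently been obtained in weight one, by an ineffective method. OpenAI [OA] proved that the irrationality exponent of $\pi$ is $2$, and G. V. Chudnovsky [Ch] treated linear forms in logarithms of rational numbers. Those results do not cover higher powers of $\pi$. For the values of opposite parity, which include the odd zeta values, algebraic independence has been announced (see the account in [X]); quantitative results on Chowla–Milnor spaces are in [Li].

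We prove (5) by M. Laurent's method of interpolation determinants, as in [NW]. The new feature is that we interpolate at the multiples of $\varpi/q$ and not only at the periods. The degree in $e^z$ must then be much larger than the order of vanishing, and Lemma 1 supplies a zero estimate valid in that range. The proof of (b) uses Hankel matrices, following H. Davenport and W. M. Schmidt [DS] and D. Badziahin and Y. Bugeaud [BB]; we carry their argument over to a real cyclotomic field.

Heights of polynomials and of linear subspaces are the Weil heights, with maximum norms, of their coefficient points and Plücker points. Liouville's inequality is $\log|\gamma|\ge-[\mathbb Q(\gamma):\mathbb Q]\,h(\gamma)$ for algebraic $\gamma\ne0$. Since the $j$th smallest prime factor of $q$ is at least $j+1$, we have

$$
q/\varphi(q)\le1+\log_2q. \tag{6}
$$

We write $\lambda(t):=\log(1+t)$, so that $|\lambda(t)|\le\log2$ for $|t|\le\frac12$.

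**Lemma 1.** *Let $\alpha\in\mathbb C\setminus\{0\}$, and let $q,r,d,L,T$ be positive integers with $r\le d$ and $rq(T-d)\ge dL$. Suppose that $P\in\mathbb C[X,Y]$ satisfies $\deg_XP<d$, $\deg_YP<L$, and*

$$
P\bigl(j\alpha/q+\lambda(t),\,\xi^j(1+t)\bigr)=O(t^T)\qquad\text{for}\quad 0\le j<rq.
$$

*Then $P=0$.*

*Proof.* Suppose that $P\ne0$, and put $n:=\deg_XP$ and $\delta:=\partial_X+Y\partial_Y$. Consider the polynomial

$$
W:=\det\bigl(\delta^{\,\mu}\partial_X^{\,\nu}P\bigr)_{0\le\mu,\nu\le n}.
$$

The derivation $\partial_X$ sends each column to the next one and kills the last. Hence $W$ does not depend on $X$, and its degree in $Y$ is at most $(n+1)(L-1)$.

Let $\eta$ be a $q$th root of unity. The functions $f_\nu(z):=(\partial_X^\nu P)(z,\eta e^z)$, $0\le\nu\le n$, are linearly independent over $\mathbb C$, because $z$ and $e^z$ are algebraically independent. Their Wronskian is $W(\eta e^z)$, so $W\ne0$.

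There are $r$ indices $j$ with $0\le j<rq$ and $\xi^j=\eta$. For each of them the function

$$
P(j\alpha/q+z,\eta e^z)=\sum_{\nu=0}^n\frac{(j\alpha/q)^\nu}{\nu!}f_\nu(z)
$$

vanishes at $z=0$ to order at least $T$. By Vandermonde's formula, $\rho:=\min(r,n+1)$ of these functions are linearly independent. Complete them to a basis of the span of $f_0,\dots,f_n$ and compute the Wronskian in that basis. This shows that $W$ vanishes at $\eta$ to order at least $\rho(T-n)$.

Summing over $\eta$ gives $q\rho(T-n)\le(n+1)(L-1)$. Since $\rho/(n+1)\ge r/d$ and $n<d$, we obtain $rq(T-d)<dL$, contrary to the hypothesis. $\square$

*Proof of Proposition.* Write $h=h(\alpha)$. Let $A\ge3$ be an absolute constant, to be fixed at the end, and put

$$
r:=\Bigl\lceil\frac{AD\ell}q\Bigr\rceil,\qquad d:=96r,\qquad u:=\Bigl\lfloor\frac h\ell\Bigr\rfloor+1,\qquad T:=2du,\qquad L:=rqu,\qquad M:=dL.
$$

Since $D\ge\varphi(q)$, inequality (6) gives $D\ell/q\ge\frac12$, and so $r\le2AD\ell/q$. From $M=rqT/2=96r^2qu$ we get

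$$
\tfrac12AD\ell T\le M\le384A^2\,\frac{D^2}q\,\ell(h+\ell). \tag{7}
$$

Put $S:=T\ell\log A$. In this proof the constants implied by $O(\cdot)$ are absolute and independent of $A$. We have $d\le T$ and $\log d=O(\ell\log A)$. Consequently, each of the quantities

$$
dh,\qquad T\log(2eq),\qquad T\log d,\qquad\log M \tag{8}
$$

is $O(S)$.

Assume, for a contradiction, that

$$
|\varpi-\alpha|\le3^{-M}; \tag{9}
$$

in particular, $\alpha\ne0$. Consider the matrix with entries

$$
E(j,\tau;m,l):=[t^\tau]\ \bigl(j\alpha/q+\lambda(t)\bigr)^m\,\xi^{jl}(1+t)^l,
$$

where $[t^\tau]$ denotes the coefficient of $t^\tau$. Its rows are indexed by $0\le j<rq$, $0\le\tau<T$, and its $M$ columns by $0\le m<d$, $0\le l<L$. Since $rq(T-d)\ge rqdu=dL$, Lemma 1 shows that the columns are linearly independent. Fix a non-zero minor $\Omega$ of order $M$.

We first bound $|\Omega|$ from below. For $1\le b\le d$ and $\tau\le T$, the coefficient $[t^\tau]\lambda(t)^b$ is a sum of fractions $\pm1/(n_1\cdots n_b)$ with $n_1+\dots+n_b\le T$. When the factors are arranged in decreasing order, we have $n_\nu\le T/\nu$. These coefficients therefore have the common denominator

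$$
\Delta:=\prod_{\nu=1}^d\operatorname{lcm}\bigl(1,2,\dots,\lfloor T/\nu\rfloor\bigr).
$$

By Chebyshev's estimate, $\log\Delta=O(T\log d)$. Each number $q^d\Delta\,E(j,\tau;m,l)$ is a polynomial in $\alpha$ of degree less than $d$ with coefficients in $\mathbb Z[\xi]$.

Let $\sigma$ be a complex embedding of $\mathbb Q(\alpha,\xi)$. Cauchy's inequality on the circle $|t|=1/(2q)$, together with $L\le qT$, gives

$$
|\sigma E(j,\tau;m,l)|\le(2eq)^T(2r)^d\max(1,|\sigma\alpha|)^d.
$$

Hence the non-zero number $\gamma:=(q^d\Delta)^M\Omega$ satisfies

$$
h(\gamma)\le dMh+M\log\bigl(Mq^d\Delta\,(2eq)^T(2r)^d\bigr)=O(MS)
$$

by (8). Liouville's inequality now yields

$$
\log|\Omega|\ge-O(DMS). \tag{10}
$$

We next bound $|\Omega|$ from above. Let $G(j,\tau;m,l)$ be obtained from $E(j,\tau;m,l)$ by replacing $\alpha$ with $\varpi$. For $|t|\le\frac12$, both $j\alpha/q+\lambda(t)$ and $j\varpi/q+\lambda(t)$ have modulus at most $8r$. Thus (9) and Cauchy's inequality on $|t|=1/(2q)$ give

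$$
|E-G|\le d\,(8r)^d(2eq)^T\,3^{-M}. \tag{11}
$$

Since $\xi^j(1+t)=\exp\bigl(j\varpi/q+\lambda(t)\bigr)$, we have

$$
G(j,\tau;m,l)=\sum_{n=0}^\infty g_n(j,\tau)\,\phi_n(m,l),
$$

where

$$
g_n(j,\tau):=[t^\tau]\bigl(j\varpi/q+\lambda(t)\bigr)^n,\qquad \phi_n(m,l):=[z^n]\,z^me^{lz}.
$$

Apply Cauchy's inequality on the circles $|t|=\frac12$ and $|z|=24r$, and note that $24rL=M/4$. We find that

$$
|g_n(j,\tau)\,\phi_n(m,l)|\le2^T(24r)^d\,e^{M/4}\,3^{-n}. \tag{12}
$$

Let $B$ be the larger of $d(8r)^d(2eq)^T$ and $2^T(24r)^d$, so that $\log B=O(S)$.

Write each row of $\Omega$ as the corresponding row of $E-G$ plus $\sum_ng_n(j,\tau)\phi_n$, where $\phi_n$ is regarded as a row vector, and expand the determinant by multilinearity. Consider a term in which $p$ rows are multiples of $\phi_{n_1},\dots,\phi_{n_p}$ and the other $M-p$ rows come from $E-G$. It vanishes unless $n_1,\dots,n_p$ are distinct. By (11) and (12), its modulus is at most

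$$
M!\,\bigl(Be^{M/4}\bigr)^M\,3^{-n_1-\dots-n_p-M(M-p)}.
$$

Moreover,

$$
\sum_{n_1,\dots,n_p\ \text{distinct}}3^{-n_1-\dots-n_p}=\frac{p!\;3^{-p(p-1)/2}}{\prod_{\nu=1}^p(1-3^{-\nu})}\le2\,p!\;3^{-p(p-1)/2},
$$

and $p(p-1)/2+M(M-p)\ge M(M-1)/2$ for $0\le p\le M$. Summing over the $2^M$ subsets of rows, we obtain

$$
|\Omega|\le2^{M+1}\,M!^2\,\bigl(Be^{M/4}\bigr)^M\,3^{-M(M-1)/2}.
$$

As $\log3>1$, it follows that

$$
\log|\Omega|\le-\tfrac14M^2+O(MS). \tag{13}
$$

Comparing (10) with (13) gives $M=O(DT\ell\log A)$. For a sufficiently large absolute constant $A$, this contradicts the first inequality in (7). So (9) is false, and the second inequality in (7) gives (5). $\square$

From now on $q\ge3$ and $K:=\mathbb Q(\xi)$. We put

$$
\omega:=\frac{\varphi(q)}q\log(sq),
$$

so that $\kappa=C\omega$; by (6) we have $\omega\ge\frac13$. The largest modulus of the coefficients of a polynomial $P$ is denoted by $\|P\|$.

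**Lemma 2.** *Every non-zero $P\in K[X]$ of degree at most $s$ satisfies*

$$
\log\frac{|P(\varpi)|}{\|P\|}\ge-c_2\,s\,\varphi(q)\,\omega\,\bigl(h(P)+s\log(sq)\bigr).
$$

*Proof.* Let $Q\in K[X]$ be monic and irreducible of degree $m\le s$, and let $\alpha$ be a root of $Q$ nearest to $\varpi$. Every other root $\alpha'$ satisfies $|\alpha-\alpha'|\le2|\varpi-\alpha'|$. Therefore

$$
|Q(\varpi)|\ge2^{1-m}\,|Q'(\alpha)|\,|\varpi-\alpha|.
$$

All roots of $Q$ have the same height. The non-zero number $Q'(\alpha)=\prod_{\alpha'\ne\alpha}(\alpha-\alpha')$ thus has height at most $m(2h(\alpha)+1)$, and its degree is at most $D=m\varphi(q)$. Apply Liouville's inequality to $Q'(\alpha)$ and Proposition to $\alpha$. Since $\log(3Dq)\le3\log(sq)$ and $\omega\ge\frac13$, we get

$$
\log|Q(\varpi)|\ge-c_3\,m^2\varphi(q)\,\omega\,\bigl(h(\alpha)+\log(sq)\bigr). \tag{14}
$$

Now write $P=p_0\prod_\nu Q_\nu$, where $p_0$ is the leading coefficient and each $Q_\nu$ is monic and irreducible over $K$. Let $m_\nu$ be the degree of $Q_\nu$ and $h_\nu$ the height of its roots. Then $\sum m_\nu\le s$. Gauss's lemma at the finite places and Landau's inequality at the infinite places give

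$$
\sum_\nu m_\nu h_\nu\le h(P)+\log(s+1).
$$

Liouville's inequality, applied to a quotient of two coefficients, gives $\log(|p_0|/\|P\|)\ge-\varphi(q)h(P)$. It remains to add up the inequalities (14) for the factors $Q_\nu$. $\square$

Let $K^+:=K\cap\mathbb R$, a field of degree $n:=\varphi(q)/2$, so that $N=ns$. Put

$$
\theta:=\frac{\varpi}{\xi-\xi^{-1}}=\frac{\pi}{\sin(2\pi/q)}.
$$

**Lemma 3.** *For $k$ and $a$ as in* (1), *the number $2(s-1)!\,q^s\,\varpi^{-k}Z(k,a/q)$ lies in $\mathbb Z[\xi]$, and all its conjugates have modulus at most $(sq)^{c_4s}$. For each $k$, the $n$ numbers $\gamma_{k,a}:=\theta^{-k}Z(k,a/q)$ form a $\mathbb Q$-basis of $K^+$.*

*Proof.* Put $y=1/(e^{\varpi x}-1)$. Then $Z(1,x)=\varpi(y+\frac12)$ and $dy/dx=-\varpi(y+y^2)$. Since $kZ(k+1,x)=-\partial_xZ(k,x)$, induction gives

$$
Z(k,x)=\frac{\varpi^kf_k(y)}{2(k-1)!},\qquad f_1=1+2y,\qquad f_{k+1}=(y+y^2)f_k'.
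$$

The polynomial $f_k$ has degree $k$ and non-negative integer coefficients whose sum is at most $3\cdot2^{k-1}(k-1)!$. For $x=a/q$, the number $qy=q/(\xi^a-1)$ lies in $\mathbb Z[\xi]$, and all conjugates of $y$ have modulus at most $q$. This proves the first assertion.

The numbers $\gamma_{k,a}$ are real and lie in $K$, so they belong to $K^+$. Okada's theorem [O] states that, for every $k\ge1$ and $q\ge3$, the values of the $(k-1)$st derivative of $\cot\pi x$ at the points $a/q$ with $1\le a<q/2$ and $(a,q)=1$ are linearly independent over $\mathbb Q$. This proves the second assertion. $\square$

The next statement is Sylvester's theorem on the apolar ideal of a binary form, written in terms of Hankel matrices.

**Lemma 4** [IK, Section 1.3]. *Let $\beta_1,\dots,\beta_s$ be elements of a field $F$ of characteristic zero, not all zero. Put $m:=\lfloor s/2\rfloor$, and let $\rho$ be the rank of the matrix*

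$$
\bigl(\beta_{1+\mu+\nu}\bigr)_{0\le\mu\le s-1-m,\ 0\le\nu\le m}. \tag{15}
$$

*Identify a column vector $(p_0,\dots,p_m)$ with the polynomial $\sum_\nu p_\nu X^\nu$. If $\rho\le m$, then there is a non-zero $P\in F[X]$ of degree at most $\rho$ such that the kernel of* (15) *equals*

$$
V(P):=\{PR:\ R\in F[X],\ \deg R\le m-\rho\}.
$$

*Proof of Theorem.* (a) Let $\Lambda$ be the linear form in (2). By Lemma 3,

$$
2(s-1)!\,q^s\Lambda=P(\varpi),
$$

where $P\in\mathbb Z[\xi][X]$ is non-zero and has degree at most $s$. All conjugates of its coefficients have modulus at most $H_1:=(sq)^{c_5s}H$. Hence $h(P)\le\log H_1$. Taking the norm of a non-zero coefficient gives $\|P\|\ge H_1^{-\varphi(q)}$. Since $s\varphi(q)=2N$ and $\omega\ge\frac13$, Lemma 2 yields (2) for every sufficiently large absolute constant $C$.

(b) Put $\varepsilon:=\kappa/N=C\omega/(ns)$. Suppose that there are integers $b$ and $b_{k,a}$ with

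$$
|b\,Z(k,a/q)-b_{k,a}|\le b^{-\varepsilon}\qquad\text{for all }k\text{ and }a. \tag{16}
$$

We derive a contradiction when $C$ is a large absolute constant and $b$ is large in terms of $s$ and $q$. In the rest of the proof the constants implied by $O(\cdot)$ depend, effectively, on $s$ and $q$ only.

For each $k$, let $(\gamma^*_{k,a})_a$ be the basis of $K^+$ dual to $(\gamma_{k,a})_a$ under the trace form, and put

$$
\beta_k:=\sum_ab_{k,a}\gamma^*_{k,a}\in K^+.
$$

These numbers have a common denominator that is independent of $b$. For an embedding $\sigma$ of $K^+$, the sum $\sum_a\gamma_{k,a}\,\sigma(\gamma^*_{k,a})$ equals $1$ if $\sigma$ is the identity and $0$ otherwise. Thus (16) implies

$$
\beta_k=b\theta^k+O(b^{-\varepsilon}),\qquad\sigma(\beta_k)=O(b^{-\varepsilon})\quad\text{for}\quad\sigma\ne\mathrm{id}. \tag{17}
$$

In particular, $\beta_1\ne0$.

We first show that

$$
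n\varepsilon\le c_6, \tag{18}
$$

with $c_6$ independent of $C$. The norm of $\beta_1$ is $O(b^{1-(n-1)\varepsilon})$ and is bounded away from zero. This forces $(n-1)\varepsilon<2$, so $n\varepsilon<4$ when $n\ge2$. If $n=1$, then $q\in\{3,4,6\}$, and part (a) with $s=1$ and a fixed admissible constant bounds $\varepsilon$ absolutely.

Now form the matrix (15) with $F=K^+$, and let $\rho\ge1$ be its rank. By (17), this matrix differs by $O(b^{-\varepsilon})$ from the matrix $(b\theta^{1+\mu+\nu})$, which has rank one. Each minor of order $\rho$ is therefore

$$
O\bigl(b^{1-(\rho-1)\varepsilon}\bigr),\quad\text{and its other conjugates are}\quad O(b^{-\rho\varepsilon}). \tag{19}
$$

One of these minors is non-zero. Its norm is $O(b^{1-(n\rho-1)\varepsilon})$ and is bounded away from zero, so $(n\rho-1)\varepsilon<2$. Together with (18), this gives

$$
\rho\le\frac{2+c_6}{n\varepsilon}=\frac{2+c_6}{C\omega}\,s. \tag{20}
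$$

Since $\omega\ge\frac13$, we have $\rho\le s/4$ once $C$ is large. In particular $\rho\le m$, and Lemma 4 provides a polynomial $P\in K^+[X]$ of degree at most $\rho$ such that the kernel of (15) is $V(P)$.

We estimate the height of $V(P)$ in two ways. It equals the height of the row space of (15). The Plücker coordinates of that space are minors of order $\rho$, and these have bounded denominators. So (19) gives

$$
n\,h(V(P))\le\log b+O(1).
$$

On the other hand, the Plücker coordinates of the basis $P,XP,\dots,X^{m-\rho}P$ are forms of degree $m-\rho+1$ in the coefficients of $P$. They have no common zero other than $P=0$. By the effective Nullstellensatz,

$$
h(V(P))=(m-\rho+1)\,h(P)+O(1).
$$

As $m-\rho+1\ge s/4$, we conclude that

$$
n\,h(P)\le\frac4s\log b+O(1). \tag{21}
$$

The polynomial $P=\sum_\nu p_\nu X^\nu$ itself lies in the kernel of (15). The first row and (17) give

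$$
0=\sum_\nu p_\nu\beta_{1+\nu}=b\,\theta P(\theta)+O(\|P\|),
$$

that is, $|P(\theta)|/\|P\|=O(1/b)$. Apply Lemma 2, with $\rho$ in place of $s$, to the polynomial $P\bigl(X/(\xi-\xi^{-1})\bigr)\in K[X]$. Its value at $\varpi$ is $P(\theta)$, and the substitution changes $h(P)$ and $\log\|P\|$ only by $O(1)$. Using (21) and then (20), we obtain

$$
\log b\le2c_2\,\rho\,n\,\omega\,h(P)+O(1)\le\frac{8c_2\,\rho\,\omega}s\log b+O(1)\le\frac{8c_2(2+c_6)}C\log b+O(1).
$$

For $C\ge16c_2(2+c_6)$ this bounds $b$ effectively in terms of $s$ and $q$, and (3) follows. $\square$

These results fall short of the expected exact exponents $N$ and $1/N$. The logarithm in $\kappa$ comes from the terms $T\log d$ and $T\log(2eq)$ in (8). For fixed $q$ it is the same logarithm as in Feldman's estimate (4), and removing it would show that $\pi$ is an $S$-number in Mahler's classification. For the single number $\zeta(2)$ and rational approximations, our bound is weaker than the irrationality measures of G. Rhin and C. Viola [RV] and their successors (see [LB]). The argument also depends on each number (1) being an algebraic multiple of a power of $\pi$, so it gives no measure for the odd zeta values.

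## References

[BB] D. Badziahin and Y. Bugeaud, *On simultaneous rational approximation to a real number and its integral powers, II*, New York J. Math. **26** (2020), 362–377.

[Ch] G. V. Chudnovsky, *Linear forms in logarithms of rational numbers: an ineffective measure with the best possible exponent*, arXiv:2611.30820 (2026).

[DS] H. Davenport and W. M. Schmidt, *Approximation to real numbers by algebraic integers*, Acta Arith. **15** (1969), 393–416.

[F] N. I. Feldman, *On the measure of transcendence of the number $\pi$*, Izv. Akad. Nauk SSSR Ser. Mat. **24** (1960), 357–368.

[IK] A. Iarrobino and V. Kanev, *Power sums, Gorenstein algebras, and determinantal loci*, Lecture Notes in Math. **1721**, Springer, 1999.

[LB] E. Leibtag, H. Barkan, R. Kalisch, S. Weinbaum, M. Shalyt and I. Kaminer, *New directions in irrationality*, arXiv:2610.27799 (2026).

[Li] Jia Li, *Dimension and irrationality in Chowla–Milnor spaces*, arXiv:2612.44802 (2026).

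[NW] Yu. V. Nesterenko and M. Waldschmidt, *On the approximation of the values of exponential function and logarithm by algebraic numbers*, Mat. Zapiski **2** (1996), 23–42.

[O] T. Okada, *On an extension of a theorem of S. Chowla*, Acta Arith. **38** (1981), 341–345.

[OA] OpenAI, *The irrationality exponent of $\pi$ is $2$*, preprint, 24 September 2026, github.com/openai/math.

[RV] G. Rhin and C. Viola, *On a permutation group related to $\zeta(2)$*, Acta Arith. **77** (1996), 23–56.

[X] Li Xiang, *Joint algebraic independence of Gamma values, prime logarithms, odd zeta and even beta values*, arXiv:2612.21001 (2026).

[Zu] W. Zudilin, *Multiple-integral representations of very-well-poised hypergeometric series*, arXiv:math/0206177 (2002).
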